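\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\br}{\mathsf{b}}
\newcommand{\cn}{\mathsf{c}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Long-range exclusion on a percolation cluster in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the long-range exclusion process (a lattice gas in which particles push
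one another) on the infinite cluster of supercritical bond percolation in $\Z^d$,
$d\ge2$, driven by a constant field. For every field we find all translation invariant
steady states, prove convergence to them from every ergodic initial state, and compute
the drift velocity. The velocity is finite and nonzero at every density $\rho\in(0,1)$,
even when a single particle has zero speed. In that phase it equals
$\rho^{1/\gamma-1+o(1)}$ as $\rho\to0$, where $\gamma$ is the trapping exponent of
Fribergh and Hammond. The main step is to show that the environment seen from one biased
walker has a $\sigma$-finite invariant measure equivalent to the law of the cluster.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}

A particle driven by a field through a percolation cluster is delayed by dead ends, and
the delay grows with the field. Barma and Dhar \cite{BD} predicted that in a strong field
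its speed vanishes. This was proved by Berger, Gantert, and Peres \cite{BGP} and by
Sznitman \cite{Sz}. Fribergh and Hammond \cite{FH} showed that the transition is sharp,
and that beyond it the particle travels a distance $n^{\gamma+o(1)}$ in $n$ steps, with
$\gamma<1$.

In 1987 Ramaswamy and Barma \cite{RB} argued that a hard-core interaction removes this
transition. The deep traps fill up, the remaining particles flow past them, and the drift
velocity stays positive in every field. The effect can be computed on random combs, where
the backbone is a line (see \cite{MB} and references therein). On the cluster itself, to
our knowledge, no current-carrying steady state of a hard-core gas has been identified.

Here we solve the steady state problem on the cluster for the hard-core gas in which
particles push rather than block. This is the \emph{long-range exclusion process} of
Spitzer \cite{Sp}, constructed in infinite volume by Liggett \cite{L80}. Its totally
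asymmetric version on $\Z$ is known as the PushTASEP or the drop-push process. For
homogeneous walks on $\Z^d$ its translation invariant steady states are the mixtures of
Bernoulli measures, see \cite{AG}. Tripathy and Barma \cite{TB} found product steady
states for drop-push dynamics with random rates and capacities, on a lattice whose
geometry is left intact.

For a general transition kernel $P$, the candidates for steady states are product
measures built from solutions of $\pi P=\pi$, see \cite{L80}, \cite{AM}. On the cluster
the only evident solution is the reversible one, which grows exponentially and carries no
current. We need a statistically homogeneous solution. Equivalently, we need an invariant
measure for the environment seen from one walker which is equivalent to the static law.
Such measures are known for ballistic walks in uniformly elliptic i.i.d.\ environments, by
work of Bolthausen and Sznitman \cite{BS}, Berger, Cohen, and Rosenthal \cite{BCR} for
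$d\ge4$, and Peretz \cite{Pe} for $d=2,3$. Related results concern Dirichlet environments
\cite{Sa}, uniformly elliptic conductances \cite{GGN}, and the directed walk on the
backbone of oriented percolation \cite{BBDS}. These works do not cover the biased walk on
the cluster, which is neither elliptic nor directed, and need not be ballistic. We
construct the measure for all $d\ge2$ and all fields, by an argument that does not
distinguish between dimensions.

\begin{remark}
The model in \cite{RB} is the simple exclusion process, in which a jump to an occupied
site is suppressed. We establish the predicted effect for the pushing dynamics only, and
make no claim about the blocking dynamics.
\end{remark}

\subsection{The model}

Fix $d\ge2$, $p\in(p_c(d),1)$, and a field $\ell\in\mathbb{R}^d\setminus\{0\}$. Let
$\omega$ be Bernoulli bond percolation on $\Z^d$ with parameter $p$, let $\CC$ be its
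infinite cluster, and put $\theta=\PP(0\in\CC)$. The \emph{biased walk} $X$ has transition
probabilities
\[
 P(x,y)=\frac{\omega_{xy}\,e^{\ell\cdot(y-x)}}{\sum_{y'\sim x}\omega_{xy'}\,e^{\ell\cdot(y'-x)}},
 \qquad y\sim x,
\]
and stays put at isolated sites. We write $P^x$, $E^x$ for its law and expectation given
$\omega$, and $G(x,y)$ for its Green function. The symbols $\PP$, $\EE$ average over all
randomness. Unless stated otherwise, the walk starts at $0$.

The long-range exclusion process $\eta_t\in\{0,1\}^{\CC}$ evolves as follows. Each site
$x$ has a Poisson clock of rate one, and each ring carries an independent biased walk $X$
from $x$. If $x$ is occupied when its clock rings, the particle leaves $x$ and at once
settles at the first vacant site among $X_1,X_2,\ldots$, where $x$ itself now counts as
vacant. Equivalently, a particle that steps onto an occupied site pushes the occupant one
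step further. This defines the process for finite configurations, and it is monotone in
the initial configuration. For infinite $\eta_0$ it is defined, following \cite{L80}, as
the increasing limit over finite parts of $\eta_0$. We set $\eta_t=0$ off $\CC$.

A random field on $\Z^d$ is called \emph{homogeneous} if its joint law with $\omega$ is
translation invariant, and \emph{ergodic} if this joint law is also ergodic. It is
\emph{covariant} if it is a function of $\omega$ that commutes with translations. The
\emph{density} of a homogeneous configuration $\eta$ is $\theta^{-1}\EE\eta(0)$.

\subsection{One particle}

On $\{0\in\CC\}$, almost surely $X_n\cdot\ell\to\infty$ and $X_n/n\to v$ for a
deterministic $v$ \cite{Sz}. Let $\mathrm{BK}$ be the minimum, over infinite self-avoiding
open paths $(x_i)$ from $0$, of $\max_i(-x_i\cdot\ell/\|\ell\|_2)$. By \cite{FH}, the limit
\[
 \gamma:=-\lim_{n\to\infty}\frac{\log\PP(\mathrm{BK}>n\mid0\in\CC)}{2\|\ell\|_2\,n}
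\]
exists in $(0,\infty)$, and $v\ne0$ if $\gamma>1$, while $v=0$ if $\gamma<1$.

\begin{theorem}\label{thm:pi}
There is a covariant function $\pi$, positive and finite on $\CC$ and zero elsewhere,
such that
\[
 \sum_y\pi(y)P(y,x)=\pi(x)\qquad\text{for all }x.
\]
It is unique up to a constant factor. The flow $j(x,y):=\pi(x)P(x,y)-\pi(y)P(y,x)$ is
integrable, and its mean $m:=\sum_{i=1}^d\EE[j(0,e_i)]\,e_i$ satisfies
\[
 m\cdot\ell>0,\qquad v=\frac{m}{\EE\pi(0)},
\]
where $m/\infty=0$. Moreover, $\EE\pi(0)^a<\infty$ whenever $0<a<\gamma$ and $a\le2$.
\end{theorem}

In other words, $\pi(0)\,d\PP$ is a $\sigma$-finite invariant measure for the environment
seen from the walker. It is equivalent to $\PP(\,\cdot\mid0\in\CC)$, and it is finite
exactly when $v\ne0$.

\subsection{Steady states}

For $z\in[0,\infty)$ and given $\omega$, let $\nu_z$ be the product measure on
$\{0,1\}^\CC$ with
\[
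 \nu_z(\eta(x)=1)=\frac{z\pi(x)}{1+z\pi(x)},
\]
and let $\nu_\infty$ be concentrated on the full configuration. The density $\rho(z)$ of
$\nu_z$ is a strictly concave increasing bijection from $[0,\infty]$ to $[0,1]$. We denote
its inverse by $z(\rho)$.

\begin{theorem}\label{thm:conv}
For almost every $\omega$, the measure $\nu_z$ is stationary for the long-range exclusion
process. If $\eta_0$ is ergodic with density $\rho\in(0,1)$, then $\eta_t$ can be coupled
with a stationary process $\xi_t$ of law $\nu_{z(\rho)}$ so that
\[
 \lim_{t\to\infty}\PP\bigl(\eta_t(x)\ne\xi_t(x)\bigr)=0,\qquad x\in\Z^d.
\]
Consequently, the homogeneous stationary states are exactly the mixtures of the $\nu_z$,
$z\in[0,\infty]$.
\end{theorem}

For example, the theorem applies when each site of $\CC$ is initially occupied
independently with probability $\rho$.

\subsection{Drift velocity}

The \emph{current} through an edge in a steady state is the expected net number of its
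crossings per unit time, given $\omega$. Averaging the currents through the edges
$(0,e_i)$ over $\omega$ gives a vector $J$. The \emph{drift velocity} is the current per
particle, $V:=J/(\theta\rho)$.

\begin{theorem}\label{thm:vel}
Let $\rho\in(0,1)$ and $z=z(\rho)$. In the state $\nu_z$ the current through $(x,y)$ is
$z\,j(x,y)$, and
\begin{equation}\label{eq:V}
 V(\rho)=m\Big/\,\EE\Bigl[\frac{\pi(0)}{1+z\pi(0)}\Bigr].
\end{equation}
In particular, $V(\rho)$ is finite and nonzero in every field, its direction does not
depend on $\rho$, its length increases strictly with $\rho$, and $V(0+)=v$. If
$\gamma\le1$, then
\begin{equation}\label{eq:exponent}
 |V(\rho)|=\rho^{1/\gamma-1+o(1)},\qquad\rho\to0.
\end{equation}
\end{theorem}

\subsection{Outline}

Section \ref{sec:renewal} sets up a renewal structure for the walk. Section \ref{sec:two}
contains the key estimate, a second moment bound obtained from the last contact of two
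walks. Theorem \ref{thm:pi} is proved in Section \ref{sec:pi}. In Section \ref{sec:steady}
we show that $\nu_z$ is stationary and prove Theorem \ref{thm:vel}. Convergence is proved
in Section \ref{sec:conv}.

Throughout, $|\cdot|$ is the $\ell^1$ norm, and $c,C$ are positive constants that may
change from line to line. By \emph{mass transport} we mean the identity
$\EE\sum_xf(0,x)=\EE\sum_xf(x,0)$ for homogeneous $f\ge0$.

\section{Renewal structure}\label{sec:renewal}

Regeneration times for this walk were constructed in \cite{Sz}, following \cite{SZ}. We
use a variant in which the past and the future depend on disjoint sets of edges.

\subsection{Known estimates}

Complete $f_1=\ell/\|\ell\|_2$ to an orthonormal basis $f_1,\ldots,f_d$. Put $\alpha=d+4$
and
\[
 B_L=\{x\in\Z^d:\ |x\cdot f_1|<L,\ |x\cdot f_i|<L^\alpha\text{ for }i\ge2\}.
\]
The walk leaves $B_L$ \emph{through the front} if its first site outside $B_L$ has
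$x\cdot f_1\ge L$. We use the following three results stated in \cite[Section 1]{FH}:
\begin{align}
 &\PP(0\in\CC,\ X\text{ does not leave $B_L$ through the front})\le Ce^{-cL};\label{eq:FH1}\\
 &\PP(0\in\CC,\ X\text{ stays in $B_{\lceil(\log t)^b\rceil}$ until time }t)\le t^{-\gamma+o(1)}
   \quad\text{for each }b>1;\label{eq:FH2}\\
 &\text{if $\gamma\le1$, then }\log(X_n\cdot\ell)/\log n\to\gamma\text{ a.s.\ on }\{0\in\CC\}.\label{eq:FH3}
\end{align}
We also use that the probability that the cluster of $0$ is finite and has radius larger
than $L$ is at most $Ce^{-cL}$ \cite[Theorems 8.18 and 8.21]{Gr}.

\subsection{Cuts, bridges, and blocks}

By lattice symmetry we may assume $\ell_1=\max_i|\ell_i|$. The \emph{height} of $x$ is
$H(x):=\ell\cdot x/\ell_1$. Thus $H(e_1)=1$ and $|H(x)|\le|x|$.

\begin{definition}
A finite or infinite nearest neighbor path $(x_0,x_1,\ldots)$ \emph{starts well} if
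$x_1=x_0+e_1$ and $H(x_i)>H(x_1)$ for all $i>1$. A path $(x_0,\ldots,x_k)$ \emph{ends well}
if $x_k=x_{k-1}+e_1$ and $H(x_i)<H(x_{k-1})$ for all $i<k-1$. A path with no steps both
starts and ends well.

A time $k\ge1$ is a \emph{cut} of a path if the part up to time $k$ ends well and the part
from time $k$ on starts well. A \emph{ray} is an infinite path that starts well. A
\emph{bridge} is a finite path that starts and ends well. A \emph{block} is a bridge with
exactly one cut, which is then its final time.
\end{definition}

Suppose that $\mathsf p$ ends well and $\mathsf q$ starts well from the endpoint of
$\mathsf p$. Then the cuts of the concatenation $\mathsf{pq}$ are those of $\mathsf p$
together with those of $\mathsf q$, and $\mathsf{pq}$ starts well if $\mathsf p$ is a
bridge. Hence every bridge $\br$ is uniquely a concatenation of blocks. Their number
$n(\br)$ is at most the height $H(\br)$ gained by $\br$. Every finite path that starts well
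is uniquely a bridge followed by a path that starts well and has no cuts.

The probability $P(\mathsf p)$ that the walk follows $\mathsf p=(x_0,\ldots,x_k)$ depends
only on the edges at the \emph{departure sites} $x_0,\ldots,x_{k-1}$. Call $\{x-e_1,x\}$
the \emph{entrance edge} of $x$. Let $\hat P^x$, $\hat E^x$, and $\hat P(\mathsf p)$ refer
to the walk in the configuration obtained from $\omega$ by opening the entrance edge of
the starting point. Define
\begin{align*}
 \mathcal E^-(x)&=\bigl\{\text{edges with an endpoint in }\{x-e_1\}\cup\{H<H(x)-1\}\bigr\},\\
 \mathcal E^+(x)&=\bigl\{\text{edges with an endpoint in }\{x,x+e_1\}\cup\{H>H(x)+1\}\bigr\}
   \setminus\bigl\{\{x-e_1,x\}\bigr\}.
\end{align*}
These sets are disjoint, because the heights of neighbors differ by at most one. If a path
$\mathsf p$ with at least one step ends well at $x$, and $\mathsf q$ starts well from $x$,
then
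\begin{equation}\label{eq:factor}
 P(\mathsf{pq})=P(\mathsf p)\,\hat P(\mathsf q).
\end{equation}
The first factor depends only on $\mathcal E^-(x)$ and the second only on $\mathcal E^+(x)$,
so they are independent. The same holds with $\hat P$ in place of $P$ when $\mathsf p$ is a
bridge. Put
\[
 W(\br)=\EE\hat P(\br),\qquad r(x)=\hat P^x(X\text{ is a ray}),\qquad\kappa=\EE r(0).
\]
Then $W$ is multiplicative under concatenation of bridges.

\begin{lemma}
We have $\kappa>0$.
\end{lemma}
\begin{proof}
On $\{0\in\CC\}$ there is a last time at which $H(X_n)$ is minimal. By the Markov property
and translation invariance, $\PP(H(X_n)>0\text{ for all }n\ge1)>0$. Opening the entrance
edges of $0$ and of $-e_1$ affects only the first step of such a trajectory, and only by a
bounded factor. Once these edges are open, the walk steps from $-e_1$ to $0$ with
probability at least $1/(2d)$. This produces a ray from $-e_1$.
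\end{proof}

\subsection{The first cut}

Let $\tau_1<\tau_2<\cdots$ be the cuts of $X$, with $\tau_0=0$ and with $\tau_i=\infty$ if
there are fewer than $i$ cuts. Let $R=\sup_{k\le\tau_1}|X_k-X_0|$.

\begin{lemma}\label{lem:tail}
We have $\PP(R>L)\le C\exp(-L^c)$. For $0<a<\gamma$ we have
$\EE[\tau_1^a;\,0\in\CC]<\infty$ and $\EE[G(0,0)^a;\,0\in\CC]<\infty$.
\end{lemma}
\begin{proof}
Finite clusters are covered by the bound on their radius, so let $0\in\CC$ and let $L$ be
large. Let $\mathcal G$ be the event that for every visited site $y$ and every integer
$k\ge\sqrt L+|y|^{1/(2\alpha)}$, the walk after its first visit to $y$ leaves $y+B_k$
through the front. By \eqref{eq:FH1} and a union bound,
$\PP(0\in\CC,\ \mathcal G^c)\le Ce^{-c\sqrt L}$.

Assume $\mathcal G$. Taking $y=0$ shows that, for $u\ge L$, the walk stays within distance
$Cu^\alpha$ of $0$ until it reaches height $u$. Now let $y$ be a site where the height sets
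a strict record, and put $u=\max(L,H(y))$. Then $|y|\le Cu^\alpha$, so until the next
record the height stays above $H(y)-C\sqrt u$. It follows that after reaching a height
$h\le L$ the walk never drops below $h-C\sqrt L$.

Let $\sigma_i$ be the first time at which $H\ge iL^{2/3}$, for
$1\le i\le I:=\lfloor L^{1/3}\rfloor$. Let $A_i$, $i<I$, be the event that
$\sigma_{i+1}<\infty$ and $\sigma_i+1$ is a cut of the path $X[0,\sigma_{i+1}]$. The
probability of a given path up to $\sigma_i$ does not depend on the edge from its endpoint
in direction $e_1$. By \eqref{eq:factor}, given this path, $\sigma_i+1$ is a cut of the
whole trajectory with $\PP$-probability at least $p\kappa/(2d)$. In that case $A_i$ occurs,
since a ray almost surely lies in $\CC$. Hence the probability that $\sigma_I<\infty$ and
no $A_i$ occurs is at most $Ce^{-cL^{1/3}}$. On $\mathcal G\cap A_i$ the time $\sigma_i+1$
is a cut of the whole trajectory, by the previous paragraph, and so $R\le CL^\alpha$. This
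proves the first claim.

The first claim and \eqref{eq:FH2} with large $b$ give
$\PP(0\in\CC,\ \tau_1\ge t)\le t^{-\gamma+o(1)}$. Finally, given $\omega$ the number of
visits to $0$ is geometric with mean $G(0,0)$, and it is at most $\tau_1$.
\end{proof}

Let $\QQ$ be the law $\EE\hat P^0$ conditioned on $X$ being a ray. It is bounded by
$(p\kappa)^{-1}\PP(\,\cdot\,;\,0\in\CC)$. By \eqref{eq:factor} and Lemma \ref{lem:tail},
under $\QQ$ the trajectory is a concatenation of i.i.d.\ blocks with law $W$, whose radii
have all moments. Under $\PP$, on $\{\tau_1<\infty\}$, the trajectory after $\tau_1$ is a
translate of an independent ray with law $\QQ$. We write
\[
 S_i=X_{\tau_i},\qquad m=\EE_\QQ S_1,
\]
so that $H(m)\ge1$. We will normalize $\pi$ so that this $m$ is the vector in Theorem
\ref{thm:pi}.

\section{Two walks in one environment}\label{sec:two}

For a bridge $\br$ from $y$, let $w(\br)$ be $p^{-1}\hat P(\br)$ if the entrance edge of $y$
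is open, and zero otherwise. Then $\EE w(\br)=W(\br)$. For an integer $L\ge1$ define
\[
 M_L(x)=\frac1L\sum_{\br\text{ ends at }x,\ H(\br)\le L}w(\br).
\]

\begin{proposition}\label{prop:L2}
We have $\sup_L\EE M_L(0)^2<\infty$.
\end{proposition}

Second moments of this kind are commonly studied through pairs of walks and their common
regenerations \cite{BS}, \cite{RS}. We bound the second moment by a product of two factors.
One counts the pairs of walks that meet, and the other counts the repeated meetings of a
pair. Each factor depends on the dimension, but we estimate neither. Instead, a last exit
decomposition in the spirit of \cite{La} bounds the first by an escape probability and the
second by its inverse.

\subsection{Splitting at the first meeting}

Put $s=e^{-1/L}$ and $\delta=1-s$, so that $\frac1{2L}\le\delta\le\frac1L$. Two paths
\emph{touch} if a departure site of one is equal or adjacent to a departure site of the
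other. The probabilities of paths that do not touch depend on disjoint sets of edges.

Take two independent rays with law $\QQ$, and independent random integers $T,T'$ with
$\PP(T\ge i)=\PP(T'\ge i)=s^i$ for $i\ge0$. Let $Z(i,k)$ be the number of $y\in\Z^d$ such
that the first $i$ blocks of the first ray touch the first $k$ blocks of the second ray
translated by $y$. Define
\[
 \Theta=\delta^2\,\EE Z(T+1,T'+1),\qquad
 \mathsf U=\sum_{\br,\br'}s^{n(\br)+n(\br')}\,\EE\bigl[\hat P(\br)\hat P(\br')\bigr],
\]
where the sum is over pairs of bridges from $0$ with a common endpoint. Two paths with sets
of departure sites $D,D'$ touch for at most $(2d+1)|D||D'|$ translations, so
$\Theta<\infty$. The translations $y=S_0,\ldots,S_T$ show that $\Theta\ge\delta$.

\begin{lemma}\label{lem:split}
We have $\EE M_L(0)^2\le C\,\Theta\,\mathsf U$.
\end{lemma}
\begin{proof}
Call the starting point of a path and its positions at cuts \emph{junctions}. Expand
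$M_L(0)^2$ and split each pair of bridges at their lowest common junction. The two upper
parts have at most $L$ blocks each. By \eqref{eq:factor},
\[
 \EE M_L(0)^2\le L^{-2}\,\mathsf B\cdot e^2\mathsf U .
\]
Here $\mathsf B$ is the sum of $\EE[w(\br)w(\br')]$ over pairs of bridges of height at most
$L$ whose only common junction is their common endpoint, taken up to translation.

Translate each such pair so that $\br$ starts at $0$. Let $y$ be the start of $\br'$ and
let $x$ be the endpoint. Multiply its term by $\EE r(x)^2\ge\kappa^2$. The result is at
most $p^{-2}$ times the probability that two walks from $0$ and $y$, independent given
$\omega$, follow $\br$ and $\br'$ and then continue as rays. For fixed $y$ these events are
disjoint, since $x$ is the lowest common junction of the two trajectories. Stop each walk
when it has gained height more than $L$. Then
\[
 \mathsf B\le C\sum_y\PP(\text{the stopped walks from $0$ and $y$ touch}).
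\]

Each probability on the right is unchanged if the walks use independent environments.
Indeed, if we also stop them at a fixed time $k$, every pair of paths that do not touch has
the same weight in the two settings. Now take complements and let $k\to\infty$.

The departure sites of a stopped walk lie in the union of the ball of radius $R$ around its
start and the $L$ blocks that follow $\tau_1$. For independent environments the sum over
$y$ is therefore at most $CL+\EE Z(L,L)$, by Lemma \ref{lem:tail}. Since
$\PP(T\ge L)=e^{-1}$ and $\Theta\ge\delta$, this is at most $C\delta^{-2}\Theta$.
\end{proof}

\subsection{Escape probabilities}

A \emph{contact} is a pair $(\beta,\beta')$ of touching blocks, taken up to a common
translation. Continue $\beta$ and $\beta'$ by independent bridges $\cn$ and $\cn'$ made of
$T$ and $T'$ i.i.d.\ blocks with law $W$. Let $\mathrm{esc}(\beta,\beta')$ be the
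probability that
\begin{equation}\label{eq:escape}
 \cn\text{ does not touch }\beta'\cn'\quad\text{and}\quad\cn'\text{ does not touch }\beta\cn.
\end{equation}

\begin{lemma}\label{lem:fourier}
If the endpoints of $\beta$ and $\beta'$ differ by $y$, then
$\mathrm{esc}(\beta,\beta')\le C(1+|y|^2)\,\Theta$.
\end{lemma}
\begin{proof}
Let $S,S'$ be the junctions of two independent rays, and put
\[
 \mathcal D=\{S_i-S'_k:\ i\le T,\ k\le T'\},\qquad
 \Gamma(y)=\sum_{i,k\ge0}s^{i+k}\,\PP(S_i-S'_k=y).
\]
Heights increase strictly along $S$ and $S'$, so the solutions $(i,k)$ of $S_i-S'_k=y$
increase in both coordinates together. Splitting at the first solution gives
$\PP(y\in\mathcal D)=\Gamma(y)/\Gamma(0)$. Summing over $y$ gives
$\EE|\mathcal D|=\delta^{-2}/\Gamma(0)$. Every point of $\mathcal D$ is counted in
$Z(T+1,T'+1)$, so $1/\Gamma(0)\le\Theta$.

Under \eqref{eq:escape}, no block of $\cn$ starts at the same site as a block of $\cn'$.
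Given $T\ge1$, the variable $T-1$ has the law of $T$. Hence
\[
 \mathrm{esc}(\beta,\beta')\le2\delta+\PP(y\notin\mathcal D)
 \le\bigl(2+\Gamma(0)-\Gamma(y)\bigr)\Theta .
\]

Let $\varphi$ be the characteristic function of $S_1$. For each $x\in\Z^d$ and all large
even $N$ there is a bridge from $0$ to $x+Ne_1$: take $N/2$ steps $e_1$, then a shortest
path with displacement $x$, then $N/2$ steps $e_1$. So the support of $S_1$ generates
$\Z^d$, and $\operatorname{Re}(1-\varphi(u))\ge c|u|^2$ on $[-\pi,\pi]^d$. Also
$\operatorname{Im}\varphi(u)=u\cdot m+O(|u|^2)$ and $|1-s\varphi|\ge s|1-\varphi|$.
Therefore
\[
 \Gamma(0)-\Gamma(y)=\int_{[-\pi,\pi]^d}\frac{1-\cos(u\cdot y)}{|1-s\varphi(u)|^2}\frac{du}{(2\pi)^d}
 \le C|y|^2\int_{[-\pi,\pi]^d}\frac{|u|^2\,du}{|u|^4+(u\cdot m)^2}.
\]
Write $u=(a,b)$, with $a$ the component along $m$. The last integrand is at most
$C+C|b|^2/(|b|^4+a^2)$, and the integral of $|b|^2/(|b|^4+a^2)$ over $a\in\mathbb R$ does
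not depend on $b\ne0$. So the last integral is finite.
\end{proof}

\begin{lemma}\label{lem:finite}
There is a finite set $\mathcal F$ of contacts, independent of $L$, such that
\[
 \Theta\le C\max_{(\beta,\beta')\in\mathcal F}\mathrm{esc}(\beta,\beta').
\]
\end{lemma}
\begin{proof}
For each $y$ counted in $Z(T+1,T'+1)$, choose touching blocks whose indices $i\le T+1$ and
$k\le T'+1$ have maximal sum. The blocks after them satisfy \eqref{eq:escape}. Summing over
$i,k,y$ and using the lack of memory of $T,T'$, we get
\[
 \Theta\le\sum_{\text{contacts}}W(\beta)W(\beta')\,\mathrm{esc}(\beta,\beta').
\]
Two blocks of radii $R,R'$ can be placed in contact in at most $C(R+R')^d$ ways, and their
endpoints then differ by at most $C(R+R')$. Since radii have all moments, Lemma
\ref{lem:fourier} bounds the series termwise by $\Theta$ times a convergent series that
does not depend on $L$. Choose $\mathcal F$ so that the terms outside it contribute at most
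$\Theta/2$.
\end{proof}

\subsection{Splitting at the last contact}

\begin{lemma}\label{lem:last}
For every contact there is a constant $C(\beta,\beta')$, independent of $L$, such that
$\mathsf U\cdot\mathrm{esc}(\beta,\beta')\le C(\beta,\beta')$.
\end{lemma}
\begin{proof}
We bound $\EE Y^2$ from both sides, where
\[
 Y=\delta\sum_{\br\text{ from }0}s^{n(\br)}\hat P(\br)
  =\delta\,\hat E^0\sum_{k\ge0}s^{n(X[0,k])}\,\one_{X[0,k]\text{ is a bridge}} .
\]
The contributing times $k$ have distinct positions $X_k$, and $n(X[0,k])\ge i$ when
$\tau_i\le k<\tau_{i+1}$. So the last sum is at most $\sum_is^i(2R_i+1)^d$, where $i$ runs
over the indices with $\tau_i<\infty$ and $R_i$ is the radius of $X[\tau_i,\tau_{i+1}]$. By
Lemma \ref{lem:tail} and the inequalities of Jensen and Minkowski, $\EE Y^2\le C$.

For the lower bound we need a geometric fact about two bridges. \emph{If block $i$ of the
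first touches block $k$ of the second, and block $i'>i$ of the first touches block $k'<k$
of the second, then blocks $i'$ and $k$ touch.} To see this, let $a,b,a',b'$ be departure
sites of the blocks $i,k,i',k'$ with $|a-b|\le1$ and $|a'-b'|\le1$. A cut separates $a$
from $a'$, so $H(a')-H(a)\ge1$, with equality only if $a'=a+e_1$. Likewise
$H(b)-H(b')\ge1$, with equality only if $b=b'+e_1$. These two differences add up to
$H(a'-b')+H(b-a)\le2$, so both equalities hold. Then $(a'-b')+(b-a)=2e_1$, which forces
$b=a+e_1=a'$.

Fix bridges $\mathsf g,\mathsf g'$ leading from a common site to the starting points of
$\beta,\beta'$. They exist by the construction in the proof of Lemma \ref{lem:fourier}. In
the expansion of $\EE Y^2$ keep only the pairs
\[
 (\br\,\mathsf g\,\beta\,\cn,\ \ \br'\mathsf g'\beta'\cn'),
\]
where $\br,\br'$ are bridges from $0$ with a common endpoint and $\cn,\cn'$ satisfy
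\eqref{eq:escape}. By the geometric fact, $\cn$ touches no part of the second path, and
$\cn'$ touches no part of the first. This has two consequences.

First, $\beta$ and $\beta'$ are the last blocks of their paths that touch the other path.
So $\br,\br',\cn,\cn'$ can be read off from the pair, and no pair is kept twice. Second, by
\eqref{eq:factor} and the absence of touching, the expected product of the two
probabilities equals
\[
 \EE\bigl[\hat P(\br)\hat P(\br')\bigr]\cdot
 \EE\bigl[\hat P(\mathsf g\beta)\hat P(\mathsf g'\beta')\bigr]\cdot W(\cn)W(\cn').
\]
The middle factor is a positive constant, and $s\ge e^{-1}$. The sum of
$\delta^2s^{n(\cn)+n(\cn')}W(\cn)W(\cn')$ over the pairs satisfying \eqref{eq:escape} is
$\mathrm{esc}(\beta,\beta')$. Hence
$\EE Y^2\ge c(\beta,\beta')\,\mathsf U\,\mathrm{esc}(\beta,\beta')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
Lemmas \ref{lem:finite} and \ref{lem:last} give $\Theta\,\mathsf U\le C$. Now apply Lemma
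\ref{lem:split}.
\end{proof}

\section{The covariant invariant measure}\label{sec:pi}

\subsection{Construction}

Let $K(y,x)$ be the sum of $\hat P(\beta)$ over the blocks from $y$ to $x$.

\begin{lemma}\label{lem:M}
There is a covariant $M\ge0$ with $MK=M$, $\EE M(0)=1/\kappa$, and $\EE M(0)^2<\infty$. The
value $M(x)$ depends only on $\mathcal E^-(x)$. It vanishes unless $x\in\CC$ and the
entrance edge of $x$ is open.
\end{lemma}
\begin{proof}
By the renewal theorem, $\EE M_L(0)\to1/H(m)$. By Proposition \ref{prop:L2}, a subsequence
of $M_L(0)$ converges weakly in $L^2$ to some $M(0)\ge0$ with this mean. Like $M_L(0)$, the
limit depends only on $\mathcal E^-(0)$ and vanishes when the entrance edge is closed.
Extend it covariantly.

On covariant functions $f$ with $f(0)$ depending only on $\mathcal E^-(0)$, the map
$f\mapsto fK$ is a contraction in $L^1$, by independence and because
$\sum_\beta W(\beta)=1$. The sums $M_LK$ and $M_L$ differ only by the bridge with no steps
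and by the bridges whose last block takes their height above $L$. Hence
$\EE|M_LK(0)-M_L(0)|\le2/L$, and $MK=M$.

If $M(x)>0$, this equation gives an open path to $x$ from a lower site $y$ with $M(y)>0$.
Iterating, we get $x\in\CC$. It remains to rescale $M$.
\end{proof}

Define
\[
 g(y,x)=\hat E^y\bigl[\#\{k<\tau_1:X_k=x\};\ X\text{ is a ray}\bigr],\qquad
 \pi(x)=\sum_yM(y)\,g(y,x).
\]
The function $g(y,\cdot)$ depends only on $\mathcal E^+(y)$, so it is independent of
$M(y)$. Note also that $\hat P^y=P^y$ whenever $M(y)>0$. Let $F(x,x')$ be defined like
$\pi(x)$, but counting steps from $x$ to $x'$ instead of visits to $x$. Since $\tau_1$ is
not a stopping time, the first identity below needs a proof.

\begin{lemma}\label{lem:inv}
We have $F(x,x')=\pi(x)P(x,x')$ and $\pi P=\pi$.
\end{lemma}
\begin{proof}
We may assume $x\in\CC$. Give each path from $y$ the weight $M(y)$ times its probability.
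Since $MK=M$, the total weight of the finite paths that start well, end at $x$, and have
exactly $n$ cuts does not depend on $n$. Call it $\Pi(x)$. For the same reason, the
weighted number of steps from $x$ to $x'$ made by rays before $\tau_N$ is $NF(x,x')$.

Take such a finite path with $h\le n<N$ cuts. If it is continued by a walk that stays above
height $H(x)-h+1$, the result is a ray, and its step out of the endpoint of the finite path
is made before $\tau_N$. So
\[
 NF(x,x')\ge(N-h)\,\Pi(x)\,P^x\bigl(X_1=x',\ \inf\nolimits_kH(X_k)>H(x)-h+1\bigr).
\]
Letting $N\to\infty$ and then $h\to\infty$ gives $F(x,x')\ge\Pi(x)P(x,x')$.

Conversely, let $F_h$ be the part of $F$ that comes from blocks of radius at most $h$. If
a time $k<\tau_N$ of a ray lies in such a block, then $X[0,k]$ starts well and has fewer
than $N+h$ cuts. So $NF_h(x,x')\le(N+h)\Pi(x)P(x,x')$. The same limits give
$F(x,x')\le\Pi(x)P(x,x')$. Summing over $x'$ shows that $\Pi=\pi$.

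A block leaves each site as often as it enters it, except at its two ends. The first blocks
of rays that start at $x$ have total weight $M(x)r(x)$. Those that end at $x$ have total
weight $MK(x)\,r(x)$, which is the same finite number. Hence
$\sum_{x'}F(x',x)=\sum_{x'}F(x,x')$, that is, $\pi P=\pi$.
\end{proof}

\begin{lemma}\label{lem:mom}
We have $\EE\pi(0)=\EE_\QQ\tau_1$, and $\EE\pi(0)^a<\infty$ for $0<a<\gamma$, $a\le2$.
Almost surely $\pi$ is positive and finite on $\CC$ and zero elsewhere. The flow $j$ is
integrable, with mean $m$.
\end{lemma}
\begin{proof}
The first claim follows from independence and mass transport. Let
\[
 q(y,x)=\hat P^y(X\text{ is a ray},\ R\ge|x-y|),
\]
so that $\EE q(0,x)\le C\exp(-|x|^c)$. If the entrance edge of $0$ is open, the
Cauchy--Schwarz inequality gives
\[
 g(0,x)\le\sqrt2\,G(x,x)\,q(0,x)^{1/2}\,\one_{x\in\CC}.
\]
Since $g(0,x)$ is independent of that edge, H\"older's inequality and Lemma \ref{lem:tail}
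show that $\EE g(0,x)^a\le C\exp(-|x|^c)$ for $a<\gamma$. Now use the independence of
$M(y)$ and $g(y,\cdot)$, with subadditivity of $t^a$ if $a\le1$ and with Minkowski's
inequality if $1<a\le2$. This gives $\EE\pi(0)^a<\infty$. It also shows that
$\sum_xg(0,x)<\infty$ almost surely. By ergodicity $\pi$ is almost surely not identically
zero, and by irreducibility it is positive on $\CC$.

Fix an edge $(x,x')$. In a block that visits $x$, reverse the loop between the first and
the last visit to $x$. By reversibility of the walk this preserves the probability. In a
bridge, a loop cannot include the first step, the last step, or a step next to a cut. So
the reversal preserves bridges and their cuts, and it is an involution on blocks. It
changes the sign of the net number of crossings of $(x,x')$ inside the loop, while the net
number outside the loop is $0$ or $\pm1$. Hence the expected net number of crossings by the
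first block of a ray from $y$ is at most $q(y,x)$ in absolute value, and
\[
 |j(x,x')|=|F(x,x')-F(x',x)|\le\sum_yM(y)\,q(y,x).
\]
This bound is integrable and justifies mass transport. The net crossings of a block, summed
over all edges with their directions, give its displacement. So the mean of $j$ is
$\EE M(0)\cdot\kappa\,\EE_\QQ S_1=m$.
\end{proof}

\subsection{Recurrence and uniqueness}

\begin{lemma}\label{lem:rec}
\textup{(a)} Let $\mathcal A\subset\CC$ be a homogeneous set that is almost surely nonempty.
Then almost surely the walk from any site of $\CC$ visits $\mathcal A$ infinitely often.

\textup{(b)} Let $u$ be a homogeneous, finite, nonnegative function on $\CC$ with
$uP\le u$. Then $u/\pi$ is almost surely constant on $\CC$.
\end{lemma}
\begin{proof}
(a) Let $f(x)=\one_{x\in\mathcal A}P^x(\text{no return to }\mathcal A)$. Decomposing at the
last visit to $\mathcal A$ gives $\sum_xG(0,x)f(x)\le1$. By mass transport,
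\[
 \EE\Bigl[f(0)\sum_yM(y)G(y,0)\Bigr]\le\EE M(0)<\infty .
\]
On the other hand, counting only the visits made by rays before $\tau_N$ shows that
$\sum_yM(y)G(y,0)\ge N\pi(0)$ for every $N$. So $f=0$, and the claim follows by
irreducibility.

(b) Fix $t>0$, and put $u_t=\min(u,t\pi)$ and $f=u_t-u_tP\ge0$. Then
$\sum_yf(y)G(y,0)\le t\pi(0)$. Choose $b$ so that $\mathcal A=\{x\in\CC:\pi(x)\le b\}$ is
almost surely nonempty. By mass transport,
$\EE[f(0)\sum_{x\in\mathcal A}G(0,x)]\le tb$, and (a) forces $f=0$. Thus $t\pi-u_t$ is
nonnegative and invariant, so it is positive everywhere on $\CC$ or nowhere. Since this
holds for all rational $t$, the ratio $u/\pi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi}]
Existence and integrability are Lemmas \ref{lem:inv} and \ref{lem:mom}. Uniqueness follows
from Lemma \ref{lem:rec}(b) and ergodicity. Finally, the law of large numbers under $\QQ$
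gives $v=\lim S_n/\tau_n=m/\EE_\QQ\tau_1$.
\end{proof}

\section{Steady states and their current}\label{sec:steady}

\subsection{Truncations and conservation of density}

We use truncated moves. In such a move only $X_1,\ldots,X_n$ are inspected, where $n$ is
determined by the walk, and the particle is deleted if none of these sites is vacant. The
resulting configuration is increasing both in the previous configuration and in $n$.

Let $\eta^k_t$ be the process with $n=k$. It is a finite range particle system whose rates
depend locally on $\omega$. For a finite initial configuration it agrees with $\eta_t$ for
large $k$. Exchanging two increasing limits, we get $\eta^k_t\uparrow\eta_t$ for every
initial configuration. The map $\eta_0\mapsto\eta_t$ commutes with increasing limits, so
processes driven by the same clocks and walks are jointly Markov.

\begin{lemma}\label{lem:mass}
If $\eta_0$ is homogeneous and almost surely has a vacancy in $\CC$, then
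$\EE\eta_t(0)=\EE\eta_0(0)$ for all $t$.
\end{lemma}
\begin{proof}
By the ergodic decomposition we may assume that $\eta_0$ is ergodic, so that
$\EE\eta_0(0)<\theta$. By mass transport, the density of $\eta^k$ changes only through
deletions. Since $\eta^k\le\eta$,
\[
 0\le\EE\eta_0(0)-\EE\eta^k_t(0)\le\int_0^t\PP(X_0,\ldots,X_k\text{ are all occupied in }\eta_u)\,du,
\]
where $X$ is independent of $\eta_u$ given $\omega$. The left inequality shows that
$\EE\eta_u(0)<\theta$ for all $u$. As $\eta_u$ is ergodic, it has vacancies almost surely.
By Lemma \ref{lem:rec}(a), the integrand tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Stationarity}

Let $P^*(x,y)=\pi(y)P(y,x)/\pi(x)$ be the kernel of the reversed walk. We will use that,
under $\nu_z$, placing a particle at a vacant site $y$ multiplies the weight of a
configuration by $z\pi(y)$.

\begin{proposition}\label{prop:stat}
For each $z\in[0,\infty]$ and almost every $\omega$, the measure $\nu_z$ is stationary.
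\end{proposition}
\begin{proof}
Let $0<z<\infty$ and fix a finite $\Lambda\subset\CC$. Consider the following open system
on $\Lambda$. Sites outside $\Lambda$ are always vacant and absorb the particles that reach
them, and each site $y\notin\Lambda$ launches new particles at rate $z\pi(y)$.

We check that $\nu_z$ restricted to $\Lambda$ is stationary for this system. Consider the
moves during which the resting particles form a given configuration $\zeta$, and let
$\mathcal A$ be the set of sites of $\CC$ not occupied by $\zeta$. Such moves start from
$y\in\mathcal A$ with frequency $z\pi(y)\nu_z(\zeta)$. They end at $x\in\mathcal A$ with
frequency
\[
 z\,\nu_z(\zeta)\sum_{y\in\mathcal A}\pi(y)P^y(\text{the first return to $\mathcal A$ is at }x)
 =z\pi(x)\,\nu_z(\zeta),
\]
because the reversed walk from $x$ returns to $\mathcal A$, whose complement is finite. So
these moves enter and leave $\zeta+\one_x$ equally often, for each
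$x\in\mathcal A\cap\Lambda$. The only other configuration they involve is $\zeta$, which is
therefore balanced as well. Summing over $\zeta$ proves stationarity.

The open system dominates the process started from any finite part of the same initial
configuration, as long as no walk of that process leaves $\Lambda$. Letting
$\Lambda\uparrow\CC$, we see that the law of $\eta_t$ started from $\nu_z$ is stochastically
dominated by $\nu_z$. By Lemma \ref{lem:mass} the two laws have the same one-site marginals
for almost every $\omega$, so they are equal. By monotonicity, equality at integer times
implies equality at all times.

The case $z=0$ is trivial. The process started from the full configuration dominates every
$\nu_z$, so it stays full.
\end{proof}

\subsection{The current}

In the configuration $\eta$, steps out of $x$ are made at rate
\begin{equation}\label{eq:rate}
 \lambda_x(\eta)=\sum_y\eta(y)\sum_{n\ge0}
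 P^y\bigl(X_n=x,\ \text{$X_1,\ldots,X_n$ are occupied and differ from $y$}\bigr),
\end{equation}
and steps from $x$ to $x'$ at rate $\lambda_x(\eta)P(x,x')$. The function $\lambda_x$ is
increasing in $\eta$.

\begin{lemma}\label{lem:rate}
For $z<\infty$ we have $\nu_z(\lambda_x)=z\pi(x)$ almost surely.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the set of vacancies under $\nu_z$. Removing the particle at $y$ in
\eqref{eq:rate} gives $\nu_z(\lambda_x)=z\,\nu_z(u(x))$, where
\[
 u(x)=\sum_{y\in\mathcal A}\pi(y)\sum_{n\ge0}P^y(X_n=x,\ X_1,\ldots,X_n\notin\mathcal A).
\]
Reversing the paths shows that $u(x)/\pi(x)$ is the probability that the reversed walk from
$x$ hits $\mathcal A$. Hence $uP\le u$, and $u=\pi$ on $\mathcal A$. By Lemma
\ref{lem:rec}(b), $u=\pi$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vel}]
By Lemma \ref{lem:rate} the current through $(x,y)$ is $zj(x,y)$, so $J=zm$. Dividing by
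$\theta\rho=\EE[z\pi(0)/(1+z\pi(0))]$ gives \eqref{eq:V}. The statements that follow
\eqref{eq:V} are then clear, using monotone convergence for $V(0+)$.

Let $\gamma\le1$. For \eqref{eq:exponent} it suffices to show that
$\EE\min(1,z\pi(0))=z^{\gamma+o(1)}$ as $z\to0$. The upper bound follows from
$\min(1,t)\le t^a$ and Lemma \ref{lem:mom}.

For the lower bound fix $\varepsilon>0$. By \eqref{eq:FH3} and the law of large numbers,
$\log\tau_n/\log n\to1/\gamma$ almost surely under $\QQ$. Take
$n=\lceil z^{-\gamma-\varepsilon}\rceil$. For small $z$,
\[
 \tfrac12\le\EE_\QQ\min(1,z\tau_n)\le n\,\EE_\QQ\min(1,z\tau_1).
\]
For every $y$ we have $\min(1,z\pi(0))\ge\min(1,M(y))\min(1,zg(y,0))$, and the two factors
are independent. Average over $|y|\le L:=z^{-\varepsilon}$. Jensen's inequality and the
subadditivity of $\min(1,\cdot)$ give
\[
 \EE\min(1,z\pi(0))\ge\frac c{L^d}\sum_{|x|\le L}\EE\min(1,zg(0,x))
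 \ge\frac{c}{L^d}\Bigl(\EE_\QQ\min(1,z\tau_1)-\QQ(R>L)\Bigr).
\]
By Lemma \ref{lem:tail}, this is at least $c\,z^{\gamma+(d+1)\varepsilon}$ for small $z$.
\end{proof}

\section{Convergence}\label{sec:conv}

We first show that in the long run the particles make no more steps than in the steady
state of the same density. We then show that coupled processes become ordered, in the
manner of \cite{L76}. Strict convexity of $z(\rho)$ rules out a mixture of densities. The
curvature of the flux is used in a similar way in one dimension in \cite{BM}.

\subsection{An upper bound on the number of steps}

Let $\lambda^k$ be $\lambda_0$ with the sum in \eqref{eq:rate} restricted to $n<k$. It is a
bounded local function of $(\omega,\eta)$, and $\lambda^k\uparrow\lambda_0$. The next proof
uses the stacks of Diaconis and Fulton \cite{DF}, and the device of Rolla, Sidoravicius,
and Zindy \cite{RSZ} of moving a configuration inside a denser one.

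\begin{lemma}\label{lem:flux}
Let $\eta_0$ be ergodic with density $\rho<\rho(z)$, where $z<\infty$. Then for every $k$,
almost surely,
\[
 \limsup_{t\to\infty}\frac1t\int_0^t\EE[\lambda^k(\eta_u)\mid\omega]\,du\le z\pi(0).
\]
\end{lemma}
\begin{proof}
Given $\omega$, independently of $\eta_0$, sample $\xi_0$ from $\nu_z$ and give each
$x\in\CC$ a stack of i.i.d.\ instructions with law $P(x,\cdot)$. To \emph{topple} $x$ is to
move one particle from $x$ according to the first unused instruction. Here a site may hold
several particles. We use the following comparison.
\begin{itemize}
\item[$(*)$] Suppose that one system starts with at least as many particles at each site as
another and has toppled each site at least as often. If both have toppled $x$ equally often,
then the first has at least as many particles at $x$.
\end{itemize}

Start from $\eta_0$ and proceed in rounds. In each round topple once every site $x$ that
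holds more than $\xi_0(x)$ particles. Let $\bar U(x)$ be the total number of topplings of
$x$. We claim that $\bar U$ is almost surely finite. If it is infinite at one site, then it
is infinite at the neighbors of that site, and hence on all of $\CC$. Every site $x$ then
eventually holds at least $\xi_0(x)$ particles. By ergodicity this event has probability
$0$ or $1$. The density after each round is $\rho$, by mass transport. So probability $1$
would give $\rho(z)\le\rho$ by Fatou's lemma. This proves the claim, and the limiting
configuration is at most $\xi_0$.

Now fix a finite part $\eta'_0$ of $\eta_0$. The long-range exclusion process $\eta'_t$ can
be run with the stacks: at a ring at an occupied site topple it, and then topple doubly
occupied sites until there are none. Let $U_t$ count the topplings up to time $t$.

Define a second system with the same initial configuration, stacks, and clocks. Before
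starting the clocks, topple sites $x$ that hold more than $\xi_0(x)$ particles until there
are none. This terminates by Lemma \ref{lem:rec}(a) and transience, and by $(*)$ its
toppling count $\bar U'$ is at most $\bar U$. Then run the process, and let $U'_t$ count
the further topplings. The unused instructions are still i.i.d., and the configuration when
the clocks start is at most $\xi_0$. By monotonicity, Proposition \ref{prop:stat}, and Lemma
\ref{lem:rate},
\[
 \EE[U'_t(0)\mid\omega]\le tz\pi(0).
\]

We claim that $U_t\le\bar U'+U'_t$. At each ring update the second system first, and
consider the first toppling of the first system that would violate the inequality, say at
$x$. By $(*)$ it is not caused by double occupancy. So it is caused by the ring itself, and
the two counts at $x$ were equal before the ring. By $(*)$ again, the second system then
had a particle at $x$ and toppled $x$ too. This is a contradiction.

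Let $N_t\le U_t(0)$ count the steps out of $0$ that are among the first $k$ steps of a
move. It is at most $k$ times the number of rings within distance $k$ of $0$. Splitting
according to whether $\bar U(0)\le\sqrt t$, we get for $t\ge1$
\[
 \int_0^t\EE[\lambda^k(\eta'_u)\mid\omega]\,du=\EE[N_t\mid\omega]
 \le\sqrt t+tz\pi(0)+C_k\,t\,\PP\bigl(\bar U(0)>\sqrt t\bigm|\omega\bigr)^{1/2}.
\]
Let $\eta'_0\uparrow\eta_0$ and then $t\to\infty$.
\end{proof}

\subsection{Ordering}

From now on all processes use the same clocks and walks.

\begin{lemma}\label{lem:order}
Let $(\eta_0,\xi_0)$ be homogeneous, and let $\xi_0$ have law $\nu_z$ given $\omega$, with
$z<\infty$. Then $\phi(t):=\EE[\eta_t(0)\xi_t(0)]$ is nondecreasing. If
$\phi(1)\le\phi(0)$, then almost surely $\eta_0\le\xi_0$ or $\eta_0\ge\xi_0$.
\end{lemma}
\begin{proof}
Let $\zeta_t$ be the process started from $\zeta_0=\min(\eta_0,\xi_0)$. Then
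$\zeta_t\le\min(\eta_t,\xi_t)$, and $\EE\zeta_t(0)=\phi(0)$ by Lemma \ref{lem:mass}. The
same argument applies from any starting time, so $\phi$ is nondecreasing. If
$\phi(1)\le\phi(0)$, then almost surely
\begin{equation}\label{eq:min}
 \zeta_t=\min(\eta_t,\xi_t)\qquad\text{for all rational }t\le1 .
\end{equation}

Condition on $(\omega,\eta_0,\xi_0)$ and suppose that $\eta_0(x)>\xi_0(x)$ and
$\eta_0(y)<\xi_0(y)$. Let $\Lambda$ be a self-avoiding open path from $x$ to $y$. For each
finite part of $\xi_0$ outside $\Lambda$, run the process in which a particle is deleted
when its walk enters $\Lambda$. These processes do not use the clocks in $\Lambda$ and are
dominated by $\xi_t$. Their sets of deletion times increase with the initial configuration.
By Lemma \ref{lem:rate}, the union of these sets is almost surely finite in $[0,1]$. So for
some rational $t\in(0,1]$, with positive probability there is no deletion up to time $t$.

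Independently, the following has positive probability. Before time $t$ the only rings in
$\Lambda$ occur at the sites other than $y$ that are vacant in $\zeta_0$, once each and in
their order along the path, and their walks follow the path to $y$.

On these two events, consider the processes started from $\zeta_0$, from
$\zeta_0+\one_x\le\eta_0$, and from $\zeta_0+\one_y\le\xi_0$. In their finite
approximations no particle enters or leaves $\Lambda$ before time $t$. The only motion in
$\Lambda$ is that of the extra particle of the second process, which travels from $x$ to
$y$. Hence $\eta_t(y)=\xi_t(y)=1$ and $\zeta_t(y)=0$, which contradicts \eqref{eq:min}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Stationarity is Proposition \ref{prop:stat}. Let $\eta_0$ be ergodic with density
$\rho\in(0,1)$, and put $z_0=z(\rho)$. For $z=z_0$ and for every rational $z>0$, sample
$\xi^z_0$ from $\nu_z$, independently given $\omega$. By Lemma \ref{lem:order},
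$\phi_z(t)=\EE[\eta_t(0)\xi^z_t(0)]$ increases to a limit $\phi_z(\infty)$.

Let $\mu$ be a subsequential weak limit of the time averages of the laws of
$(\omega,\eta_t,(\xi^z_t)_z)$. Under $\mu$ the family $(\eta,(\xi^z)_z)$ is homogeneous,
and $\xi^z$ has law $\nu_z$ given $\omega$. The configuration $\eta$ vanishes off $\CC$,
because the event that a site lies in a finite cluster is open. Its density is $\rho$, by
Lemma \ref{lem:mass}. Also $\EE_\mu[\eta(0)\xi^z(0)]=\phi_z(\infty)$.

As a function of $\omega$ and of the two initial configurations, the expectation of
$\eta_1(0)\xi^z_1(0)$ is the increasing limit of the corresponding expectations for the
$k$-step truncations, which are continuous. Hence, for the processes started from $\mu$,
this expectation is at most $\phi_z(\infty)$. By Lemma \ref{lem:order}, $\eta$ and $\xi^z$
are $\mu$-almost surely ordered.

Let $D\in[0,1]$ be the spatial average of $\eta$ over $\CC$, so that $\EE_\mu D=\rho$. It
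is invariant under translations, and therefore independent of the ergodic pair
$(\omega,\xi^z)$. On $\{D>\rho(z)\}$ we must have $\eta\ge\xi^z$. Choose $b$ so that the
event $A=\{0\in\CC,\ \pi(0)\le b\}$ has positive probability. Since $\lambda_0$ is
increasing, Lemma \ref{lem:rate} applied to all rational $z<z(D)$ gives
\[
 \EE_\mu[\lambda_0(\eta);A]\ge\EE_\mu[z(D)]\cdot\EE[\pi(0);A].
\]
On the other hand, the law of $\omega$ is the same at all times, so weak convergence
applies to the function $\lambda^k\one_A$. Lemma \ref{lem:flux} with $z\downarrow z_0$,
followed by $k\to\infty$, gives
\[
 \EE_\mu[\lambda_0(\eta);A]\le z_0\,\EE[\pi(0);A].
\]
Thus $\EE_\mu z(D)\le z(\EE_\mu D)$. The function $z(\cdot)$ is strictly convex on $[0,1)$
and $z(1)=\infty$, so $D=\rho$ almost surely.

Under $\mu$ the configurations $\eta$ and $\xi^{z_0}$ are therefore ordered and have the
same spatial average. By homogeneity they are equal, so $\phi_{z_0}(\infty)=\theta\rho$.
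Hence
\[
 \PP\bigl(\eta_t(x)\ne\xi^{z_0}_t(x)\bigr)=2\bigl(\theta\rho-\phi_{z_0}(t)\bigr)\longrightarrow0 .
\]

Finally, decompose a homogeneous stationary state into ergodic components. The empty and
the full configurations do not move, and every other component converges to some $\nu_z$.
So the state is a mixture of the $\nu_z$. \qed

\end{document}
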